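\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Co-rays in the Wasserstein space without local compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study co-rays and Busemann functions on the Wasserstein space $P_p(\X)$ over an arbitrary complete separable geodesic space $\X$. For every $1\le p<\infty$ we find the necessary and sufficient condition on $\X$ under which co-rays can be extracted along every sequence of initial measures and times. For $p=\infty$ co-rays may fail to exist, even over the plane. We express Busemann functions as values of a transport problem and deduce that they have negative gradient rays in $P_p(\X)$ if and only if they do in $\X$. Finally we determine when co-rays are unique for $p>1$, and we extend to $p=1$ the identification of co-rays with negative gradient rays.
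\end{abstract}

\maketitle

\section{Introduction}

The Wasserstein space $P_p(\X)$ is the basic geometric object of optimal transport \cite{AGS,Villani}. For $1\le p<\infty$ it inherits completeness, separability and the existence of geodesics from $\X$, but it is not locally compact when $\X$ is unbounded. For $p>1$ its geodesics are laws of random geodesics of $\X$ \cite{Lisini}. For $p=1$ this is no longer so, because mass may jump \cite{ALS}. Bertrand and Kloeckner \cite{BK} described the rays of $P_2(\X)$ when $\X$ is a locally compact Hadamard space.

Busemann functions and co-rays \cite{Busemann} are a standard means of studying a space at infinity, as in the splitting theorem \cite{CG}. Zhu, Li and Cui \cite{ZLC} brought them to the Wasserstein space. For locally compact $\X$ and $1<p<\infty$, they proved that there is a co-ray from every measure to every ray. When $\X$ is also non-branching, they proved that co-rays are unique after their initial point and are exactly the negative gradient rays of the Busemann function. Later work on rays has kept local compactness. Zhu, Wu and Cui \cite{ZWC} treated horofunctions of sequences of atomic measures. Jiang and Cui \cite{JC} constructed co-rays, for $p>1$, to sequences satisfying a compactness condition, and negative gradient rays, for $p\ge1$, of functions of the form $\nu\mapsto\int u\,d\nu$. Bonet, Cazelles, Drumetz and Courty \cite{BCDC} computed the Busemann functions of $P_2(\R^d)$. Jiang and Zhu \cite{JZ} allow every Polish space and all $1\le p\le\infty$, but their subject is the topology of the horofunction embedding.

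Our purpose is to find the true range of the theorems of \cite{ZLC}, both in $\X$ and in $p$. Geodesics are minimizing, and geodesics and rays have unit speed unless we say otherwise. In a metric space $\Y$, a ray $\sigma$ is a \emph{co-ray} from $\sigma_0$ to a ray $\gamma$ if it is the pointwise limit of geodesics from $y_n$ to $\gamma_{t_n}$, for some $y_n\to\sigma_0$ and $t_n\to\infty$. The \emph{Busemann function} of $\gamma$ is
\[
b_\gamma(y)=\lim_{t\to\infty}[d(y,\gamma_t)-t].
\]
A ray $\sigma$ is a \emph{gradient ray} of $b_\gamma$ if $b_\gamma(\sigma_s)=b_\gamma(\sigma_0)-s$ for all $s\ge0$. A point $z$ is \emph{between} $x$ and $y$ if $d(x,z)+d(z,y)=d(x,y)$.

\begin{definition}
Let $\Y$ be a geodesic space. Each condition below is required for every ray $\gamma$, every convergent sequence $\{y_n\}$ and every sequence $t_n\to\infty$.
\begin{itemize}
\item $\Y$ has the \emph{strong co-ray property} if every sequence of geodesics from $y_n$ to $\gamma_{t_n}$ has a pointwise convergent subsequence.
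\item $\Y$ has the \emph{co-ray property} if some such sequence of geodesics has a pointwise convergent subsequence.
\item $\Y$ has the \emph{weak co-ray property} if, along a subsequence, there are convergent points $z_n$ between $y_n$ and $\gamma_{t_n}$ with $d(y_n,z_n)\ge1$.
\end{itemize}
\end{definition}

Each property implies the next, and the co-ray property gives a co-ray from every point to every ray. In these terms, the existence theorem \cite[Theorem 4.4]{ZLC} says that $P_p(\X)$ has the strong co-ray property if $\X$ is locally compact and $1<p<\infty$.

Without local compactness, laws of random geodesics need not be tight. We therefore pass to the limit in the random \emph{set} of all admissible geodesics, and select a geodesic only afterwards. For $p=1$ there is a second difficulty: $P_1(\X)$ branches even when $\X$ does not. There we move the initial measure backwards along the transport lines of a Kantorovich potential.

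Throughout, $\X$ is a complete separable geodesic space. The main results are the following.

\begin{theorem}\label{A}
\begin{enumerate}[(i)]
\item Let $1<p<\infty$. Then $P_p(\X)$ has the co-ray property if and only if $\X$ has it. The same holds for the strong co-ray property.
\item $P_1(\X)$ has the co-ray property if and only if $\X$ has the weak co-ray property.
\end{enumerate}
\end{theorem}

Thus co-rays exist in $P_p(\X)$ for all $1\le p<\infty$ when $\X$ is locally compact, a Hadamard space or a strictly convex Banach space (Remark \ref{convex}). They also exist in all iterated Wasserstein spaces over these. The range of $p$ cannot be enlarged, and the hypothesis cannot be reduced to the mere existence of co-rays in $\X$.

\begin{theorem}\label{B}
\begin{enumerate}[(i)]
\item There are a ray $\mu$ and a point $\nu_0$ in $P_\infty(\R^2)$ with no co-ray from $\nu_0$ to $\mu$.
\item There is a space $\X$ with a co-ray from every point to every ray, such that this fails in $P_p(\X)$ for every $1\le p<\infty$.
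\end{enumerate}
\end{theorem}

The next theorem needs no further hypothesis on $\X$. In Section 3 we attach to a ray $\mu$ of $P_p(\X)$ a random number $k\ge0$ and a random function $h$ on $\X$. For $p>1$ they are the speed and the Busemann function of a random ray representing $\mu$.

\begin{theorem}\label{C}
Let $1\le p<\infty$.
\begin{enumerate}[(i)]
\item For every ray $\mu$ and every point $\nu$ of $P_p(\X)$,
\begin{equation}\label{formula}
b_\mu(\nu)=\min\E\bigl[k^{p-1}h(x)\bigr],
\end{equation}
the minimum being over all couplings of $(k,h)$ with a random point $x$ of law $\nu$.
\item Every Busemann function of $P_p(\X)$ has a gradient ray from every point if and only if the same is true in $\X$.
\end{enumerate}
\end{theorem}

For $P_2(\R^d)$, formula \eqref{formula} is due to \cite{BCDC}. See also \cite{Gutierrez} for horofunctions of $L^p$ spaces.

The space $\X$ is \emph{non-branching} if two geodesics on the same interval that agree on a nontrivial subinterval coincide. We say that \emph{rays do not branch} if two rays that agree on some $[0,\tau]$, $\tau>0$, coincide. This is a weaker condition. We say that $\X$ has \emph{stable geodesics} if, for all convergent sequences $\{x_n\}$ and $\{y_n\}$, some sequence of geodesics from $x_n$ to $y_n$ has a pointwise convergent subsequence.

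\begin{theorem}\label{D}
Assume that $\X$ has the co-ray property.
\begin{enumerate}[(i)]
\item For $1<p<\infty$ the following are equivalent:
\begin{enumerate}[(a)]
\item rays of $\X$ do not branch;
\item whenever $\nu$ is a co-ray to a ray $\mu$ in $P_p(\X)$ and $\tau>0$, the ray $(\nu_{\tau+s})_{s\ge0}$ is the only co-ray from $\nu_\tau$ to $\mu$.
\end{enumerate}
In this case the co-rays to any ray $\mu$ are exactly the gradient rays of $b_\mu$.
\item If $\X$ is non-branching and has stable geodesics, then the co-rays to any ray $\mu$ in $P_1(\X)$ are exactly the gradient rays of $b_\mu$.
\end{enumerate}
\end{theorem}

Part (ii) covers every locally compact non-branching space, in particular every complete Riemannian manifold. For branching spaces the identification of co-rays with gradient rays can fail for every $1\le p<\infty$, and for $p>1$ it fails over a tripod (Examples \ref{tripod} and \ref{ladder}). We do not claim that the hypotheses of Theorem \ref{D} are necessary for this identification in each individual space, and we do not know whether stability can be dropped from (ii).

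Section 2 collects the tools, and Section 3 represents rays by random processes. Theorems \ref{A} and \ref{B} are proved in Section 4, Theorem \ref{C} in Section 5, and Theorem \ref{D} in Section 6.

\section{Preliminaries}

\subsection{Random elements and convergence}

Fix $o\in\X$. For $1\le p<\infty$, $P_p(\X)$ is the set of laws of random points $x$ with $\|d(o,x)\|_p<\infty$. Its metric is
\[
W_p(\lambda,\lambda')=\min\{\|d(x,y)\|_p : x\sim\lambda,\ y\sim\lambda'\},
\]
where $x\sim\lambda$ means that $x$ has law $\lambda$. A minimizing pair is called \emph{optimal}. The same formula with $p=\infty$ defines $P_\infty(\R^2)$, the space of compactly supported probability measures.

Probability spaces are complete, and random elements take values in standard Borel spaces. Besides the theorems of Prokhorov and Skorokhod \cite{Billingsley}, we use the following facts.

\begin{itemize}
\item \emph{Gluing} (see \cite[Lemma 5.3.2]{AGS}). Let $\xi,\eta_1,\eta_2,\dots$ be random elements, and suppose that for each $n$ a Borel function of $\eta_n$ has the same law as a Borel function of $\xi$. By disintegration, all of them can be realized on one probability space so that these functions agree almost surely.
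\item \emph{Measurable selection} \cite[Theorems 18.1 and 21.10]{Kechris}. Analytic sets are universally measurable. An analytic subset of a product of two Polish spaces contains the graph of a universally measurable map defined on its first projection.
\item \emph{Convergence} \cite[Proposition 7.1.5]{AGS}. The laws of $x_n$ converge in $P_p(\X)$ if and only if they converge weakly and $\{d(o,x_n)^p\}$ is uniformly integrable.
\item \emph{Supports} \cite[Proposition 5.1.8]{AGS}. If $\lambda^n\to\lambda$ weakly, every point of $\supp\lambda$ is a limit of points of $\supp\lambda^n$.
\end{itemize}

Let $\mathcal L$ be the Polish space of $1$-Lipschitz functions on $\X$, with the topology of pointwise convergence. Evaluation is continuous on $\mathcal L\times\X$.

\subsection{Geodesics and co-rays}

A geodesic is extended to $\R_+$ as a constant after its final time. The space $C(\R_+;\X)$ carries the topology of locally uniform convergence. On uniformly Lipschitz curves this agrees with pointwise convergence.

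A \emph{path} is a geodesic, possibly constant, or a ray. Paths form a closed subset of $C(\R_+;\X)$, on which the length $\ell(\sigma)\in[0,\infty]$ is continuous. If $\ell(\sigma)<\infty$ we write $\sigma_\infty$ for the endpoint. A path is \emph{calibrated} by $g\in\mathcal L$ if $g(\sigma_r)=g(\sigma_0)-\min\{r,\ell(\sigma)\}$ for all $r$.

We use two consequences of the triangle inequality. First, if $\zeta$ is a random constant-speed geodesic on $[0,L]$ with $(\zeta_0,\zeta_L)$ optimal and $\|d(\zeta_0,\zeta_L)\|_p=L$, then $s\mapsto\law\zeta_s$ is a geodesic of $P_p(\X)$. Second, let $p=1$, let $(z_0,z_N)$ be optimal, and let $z_0,\dots,z_N$ almost surely lie in this order on a geodesic. Then their laws lie in this order on a geodesic, and $W_1(\law z_i,\law z_j)=\E\,d(z_i,z_j)$.

\begin{lemma}\label{basic}
Let $\gamma$ be a ray in a metric space.
\begin{enumerate}[(i)]
\item A $1$-Lipschitz curve $\sigma$ with $b_\gamma(\sigma_s)\le b_\gamma(\sigma_0)-s$ for all $s\ge0$ is a gradient ray of $b_\gamma$.
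\item Every co-ray to $\gamma$ is a gradient ray of $b_\gamma$.
\item A ray $\sigma$ is a co-ray to $\gamma$ if and only if, for every $j\in\mathbb N$, some geodesic ending at a point $\gamma_t$ with $t\ge j$ stays within $1/j$ of $\sigma$ on $[0,j]$. In particular, pointwise limits of co-rays to $\gamma$ are co-rays to $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $b_\gamma$ is $1$-Lipschitz. If geodesics $\sigma^n$ ending at $\gamma_{t_n}$ converge to $\sigma$, then for large $n$
\[
d(\sigma_s,\gamma_{t_n})\le d(\sigma_s,\sigma^n_s)+d(\sigma^n_0,\sigma_0)+d(\sigma_0,\gamma_{t_n})-s,
\]
so (ii) follows from (i). Part (iii) restates the definition in terms of locally uniform convergence.
\end{proof}

\begin{remark}\label{convex}
If $\X$ is locally compact, it has the strong co-ray property and stable geodesics, by the theorems of Hopf--Rinow and Arzel\`a--Ascoli. Both also hold if $\X$ is Busemann convex, that is, if the distance between two constant-speed geodesics is a convex function of time. This class contains Hadamard spaces and strictly convex Banach spaces.

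Indeed, stability is immediate from convexity. Next let $t_n$ increase to infinity, and let $\sigma^n$ be the constant-speed geodesic from $y_n$ to $\gamma_{t_n}$ on $[0,t_n]$. Its speed tends to $1$. For $m\ge n$, convexity gives $d(\sigma^m_{t_n},\gamma_{t_n})\le d(y_m,\gamma_0)\le C$. Hence $d(\sigma^m_s,\sigma^n_s)\le d(y_m,y_n)+Cs/t_n$ for $s\le t_n$, and $\sigma^n$ converges.
\end{remark}

\section{Representation of rays in the Wasserstein space}

The following is a variant of the representations in \cite{Lisini,ALS,BK,ZLC}. We include its short proof.

\begin{proposition}\label{lift}
Let $1\le p<\infty$, and let $(\mu_t)_{t\in J}$ be a geodesic or a ray in $P_p(\X)$. Let $D\subset J$ be a countable dense set containing the endpoints of $J$. There is a process $(Z_t)_{t\in D}$ with $Z_t\sim\mu_t$ and $\|d(Z_s,Z_t)\|_p=|t-s|$. Almost surely, $Z_s$ is between $Z_r$ and $Z_t$ whenever $r<s<t$.

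If $p>1$, then $Z$ extends to a random geodesic or ray on $J$ of constant speed $k\ge0$, with $\|k\|_p=1$ and $Z_t\sim\mu_t$ for all $t\in J$.
\end{proposition}

\begin{proof}
For a finite set $F\subset D$, glue optimal couplings between consecutive times of $F$, and add independent coordinates of law $\mu_t$ for $t\notin F$. Then $\|d(Z_s,Z_t)\|_p\le|t-s|$ for $s,t\in F$. These laws on $\X^D$ have fixed marginals, so they are tight. Let $F$ increase to $D$ and take a weak limit point. By lower semicontinuity the inequality holds on $D$, and it is an equality because $W_p(\mu_s,\mu_t)=|t-s|$.

For $r<s<t$ we thus have equality throughout
\[
t-r=\|d(Z_r,Z_t)\|_p\le\|d(Z_r,Z_s)+d(Z_s,Z_t)\|_p\le(s-r)+(t-s).
\]
This gives the betweenness. If $p>1$, equality in Minkowski's inequality shows that $d(Z_s,Z_t)/|t-s|$ is almost surely independent of $s\neq t$. Completeness gives the extension.
\end{proof}

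We call $Z$ a \emph{lifting}. For a ray we always take $D\supset\mathbb N$, and we include in $D$ any given sequence of times. For $p=1$ we set $k=1$.

For a lifting of a ray, put
\[
h_t(x)=d(x,Z_t)-d(Z_0,Z_t),\qquad t\in D.
\]
By betweenness $h_t(x)$ is non-increasing in $t$, and $|h_t(x)|\le d(x,Z_0)$. Let $h=\lim_{t\to\infty}h_t$, a random element of $\mathcal L$. Almost surely one of two cases occurs.
\begin{itemize}
\item \emph{$Z$ is bounded.} Since $d(Z_s,Z_t)=|d(Z_0,Z_t)-d(Z_0,Z_s)|$, the process converges to a point $Z_\infty$, and $h=d(\cdot,Z_\infty)-d(Z_0,Z_\infty)$.
\item \emph{$Z$ is unbounded.} If $t_n\in D$ increases to infinity, then geodesics joining $Z_0,Z_{t_1},Z_{t_2},\dots$ in succession form a ray $\gamma$, and $h=b_\gamma$.
\end{itemize}
For $p>1$ the first case is the event $k=0$. In both cases $h(Z_t)=-d(Z_0,Z_t)$.

\section{Existence of co-rays in the Wasserstein space}

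We begin with the lemma that replaces local compactness. Its ideas come from the theories of random sets \cite{Artstein} and of Young measures \cite{Balder}.

\begin{lemma}\label{selection}
Let $S_1,S_2$ be Polish spaces, and let $\Phi\subset S_1\times S_2$ be a Borel set with nonempty sections $\Phi(\xi)$, $\xi\in S_1$. Let $\xi_n\in S_1$ and $x_n\in\X$ be random elements on one probability space, the laws of $x_n$ being tight. Assume that almost surely:
\begin{itemize}
\item[$(*)$] every subsequence along which $x_n$ converges has a further subsequence along which one can choose convergent points $z_n\in\Phi(\xi_n)$.
\end{itemize}
Then, after passing to a subsequence, there are random elements $\xi_n'$ and $z_n\in\Phi(\xi'_n)$, on some probability space, such that $\xi_n'$ has the law of $\xi_n$ and $z_n$ converges almost surely.
\end{lemma}

\begin{proof}
Fix a metric on $S_2$. Let $\mathcal K$ be the compact metrizable space of $1$-Lipschitz functions $S_2\to[0,1]$, with pointwise convergence. Put
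\[
\phi_n=\min\{1,\dist(\cdot,\Phi(\xi_n))\}.
\]
This is a random element of $\mathcal K$, because the sets $\{\xi:\dist(z,\Phi(\xi))<a\}$ are analytic. Pass to a subsequence along which $(x_n,\phi_n)$ converges in law to some $(x,\phi)$.

We claim that $\phi$ has a zero almost surely. The functions with a zero form an analytic subset of $\mathcal K$. If the claim fails, there is therefore a compact set $K\subset\X\times\mathcal K$, consisting of pairs whose function has no zero, with $\Prob((x,\phi)\in K)=2a>0$. Let $K_j$ be the open $1/j$-neighborhood of $K$. By the portmanteau theorem there are $n_1<n_2<\cdots$ with $\Prob((x_{n_j},\phi_{n_j})\in K_j)\ge a$. With probability at least $a$, infinitely many of these events occur. In that case a subsequence of $(x_n,\phi_n)$ converges to a point $(x_*,\phi_*)\in K$. By $(*)$, along a further subsequence there are zeros $z_n$ of $\phi_n$ converging to some $z_*$. Then $\phi_*(z_*)=0$, a contradiction.

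Select measurably a zero $z$ of $\phi$. By Skorokhod's theorem and gluing, we can realize $z$ together with copies $\xi'_n$ of $\xi_n$ so that the corresponding functions $\phi'_n$ converge to $\phi$ almost surely. Then $\dist(z,\Phi(\xi'_n))\to0$. Finally, select measurably $z_n\in\Phi(\xi'_n)$ at distance less than $\dist(z,\Phi(\xi'_n))+1/n$ from $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A} (i)]
Let $\mu$ be a ray in $P_p(\X)$ with lifting $Z$. Let $\{\nu^n\}$ converge in $P_p(\X)$, let $t_n\to\infty$, and put $L_n=W_p(\nu^n,\mu_{t_n})$. By gluing, choose $x_n\sim\nu^n$ with $(x_n,Z_{t_n})$ optimal, and set $k_n=d(x_n,Z_{t_n})/L_n$. We have
\[
|L_nk_n-t_nk|\le d(x_n,Z_0),\qquad |L_n-t_n|\le W_p(\nu^n,\mu_0),
\]
and the right-hand sides are bounded in $L^p$. Hence
\begin{equation}\label{speed}
k_n\to k\quad\text{in }L^p.
\end{equation}
Passing to a subsequence, we may assume that $k_n\to k$ almost surely.

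Suppose that $\X$ has the co-ray property. Let $\Phi(x,y,L)\subset C(\R_+;\X)$ be the set of constant-speed geodesics from $x$ to $y$ on $[0,L]$, and let $\xi_n=(x_n,Z_{t_n},L_n)$. We check $(*)$ along a subsequence on which $x_n$ converges. If $k=0$, the speeds $k_n$ tend to zero, so any choice of geodesics converges. If $k>0$, then $Z$ is a ray of speed $k$. The co-ray property gives convergent unit-speed geodesics from $x_n$ to $Z_{t_n}$, and they still converge when run at speeds $k_n\to k$.

Lemma \ref{selection} yields random constant-speed geodesics $\zeta^n$ on $[0,L_n]$ that converge almost surely to some $\zeta$, with $(\zeta^n_0,\zeta^n_{L_n})$ distributed as $(x_n,Z_{t_n})$. So $s\mapsto\law\zeta^n_s$ is a geodesic from $\nu^n$ to $\mu_{t_n}$. Moreover,
\[
d(o,\zeta^n_s)\le d(o,\zeta^n_0)+s\,d(\zeta^n_0,\zeta^n_{L_n})/L_n .
\]
The two terms on the right have the laws of $d(o,x_n)$ and $sk_n$. Their $p$-th powers are uniformly integrable, by the convergence of $\nu^n$ and by \eqref{speed}. Thus $\law\zeta^n_s\to\law\zeta_s$ in $P_p(\X)$ for every $s$.

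Suppose that $\X$ has the strong co-ray property, and let geodesics from $\nu^n$ to $\mu_{t_n}$ be given. Glue their liftings $\zeta^n$ to $Z$ so that $\zeta^n_{L_n}=Z_{t_n}$, and take $x_n=\zeta^n_0$. The same argument applies, with $\xi_n=\zeta^n$ and $\Phi(\xi)=\{\xi\}$.

Conversely, $x\mapsto\delta_x$ embeds $\X$ isometrically as a closed subset of $P_p(\X)$, so the strong property passes from $P_p(\X)$ to $\X$. Suppose that $P_p(\X)$ has the co-ray property, and let $\gamma$, $y_n$, $t_n$ be given in $\X$. Along a subsequence there are convergent geodesics from $\delta_{y_n}$ to $\delta_{\gamma_{t_n}}$. Their liftings $\zeta^n$ are random unit-speed geodesics from $y_n$ to $\gamma_{t_n}$, and the laws of $\zeta^n_s$ are tight for each $s$. The $1$-Lipschitz curves whose value at each rational time $s$ lies in a prescribed compact set $K_s$ form a compact set. Hence the laws of $\zeta^n$ are tight. Any point in the support of a weak limit is a limit of geodesics from $y_n$ to $\gamma_{t_n}$.
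\end{proof}

\begin{proof}[Proof of Theorem \ref{A} (ii)]
The weak property can be iterated. If $z$ is between $y$ and $w$, and $z'$ is between $z$ and $w$, then $y,z,z',w$ lie in this order on a geodesic. So the constant $1$ in its definition may be replaced by any $R$.

In $P_1(\X)$ the weak property implies the co-ray property. Indeed, let $\mu$ be a ray, let $\{\nu^n\}$ converge and let $t_n\to\infty$. Iteration and a diagonal argument give, along a subsequence, measures
\[
\nu^n=\lambda^n_0,\ \lambda^n_1,\ \dots,\ \lambda^n_{j(n)},\ \mu_{t_n}
\]
lying in this order on a geodesic, such that $j(n)\to\infty$, $W_1(\lambda^n_i,\lambda^n_{i+1})\ge1$ for $i<j(n)$, and $\lambda^n_i$ converges for each $i$. By Kantorovich--Rubinstein duality, the linear segments $a\mapsto(1-a)\lambda+a\lambda'$ are constant-speed geodesics. Joining consecutive measures by such segments, parametrized by arc length, gives pointwise convergent geodesics.

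Now suppose that $\X$ has the weak property. It suffices to verify the weak property for $P_1(\X)$. We may take $t_n$ increasing. Let $Z$ be a lifting of $\mu$, choose $x_n\sim\nu^n$ with $(x_n,Z_{t_n})$ optimal, and put $C=\sup_n\E\,d(x_n,Z_0)$. Choose $m$ with $t_m\ge C+3$, and then $R$ with $\E\min\{R,d(Z_0,Z_{t_m})\}\ge C+2$. Since $d(Z_0,Z_t)$ is non-decreasing in $t$,
\begin{equation}\label{mass}
\E\min\{R,d(x_n,Z_{t_n})\}\ge2\qquad\text{for }n\ge m.
\end{equation}

Let $\Phi(x,y)$ be the set of pairs $(x,z)$ such that $z$ is between $x$ and $y$ and $d(x,z)\ge\min\{R,d(x,y)\}$. Let $\xi_n=(x_n,Z_{t_n})$. If $Z$ is bounded, $(*)$ holds with the pairs $(x_n,Z_{t_n})$. If $Z$ is unbounded, $(*)$ is the iterated weak property. Lemma \ref{selection} gives optimal couplings $(x'_n,y'_n)$ of $\nu^n$ and $\mu_{t_n}$, and pairs $(x'_n,z_n)\in\Phi(x'_n,y'_n)$ converging almost surely to some $(x,z)$. By \eqref{mass}, $\E\min\{R,d(x,z)\}\ge2$. Choose $A<\infty$ with
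\[
\Prob(d(x,z)=A)=0,\qquad \E\bigl[d(x,z)\mathbf 1_{\{d(x,z)\le A\}}\bigr]>1.
\]
Put $w_n=z_n$ if $d(x'_n,z_n)\le A$, and $w_n=x'_n$ otherwise. Then $w_n$ converges almost surely and $d(o,w_n)\le d(o,x'_n)+A$. So $\law w_n$ converges in $P_1(\X)$. It lies between $\nu^n$ and $\mu_{t_n}$, and its distance $\E\,d(x'_n,w_n)$ from $\nu^n$ exceeds $1$ for large $n$. This is the weak property.

Conversely, let $y_n\to y$, and let geodesics $(\nu^n_s)$ from $\delta_{y_n}$ to $\delta_{\gamma_{t_n}}$ converge to $(\nu_s)$. For large $n$,
\[
\int[d(y_n,z)+d(z,\gamma_{t_n})]\,d\nu^n_2(z)=d(y_n,\gamma_{t_n}),
\]
so every point of $\supp\nu^n_2$ is between $y_n$ and $\gamma_{t_n}$. Since $W_1(\delta_y,\nu_2)=2$, some $z\in\supp\nu_2$ has $d(y,z)\ge2$. It is a limit of points $z_n\in\supp\nu^n_2$.
\end{proof}

\begin{remark}
If $P_1(\X)$ contains a ray $\mu$, it does not have the strong co-ray property. At time $1$ the linear geodesics from $\mu_0$ to $\mu_n$ converge weakly to $\mu_0$, while staying at distance $1$ from it.
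\end{remark}

\begin{proof}[Proof of Theorem \ref{B} (i)]
Let $e=(1,0)$. Let $\theta$ be uniform on the arc of the unit circle with polar angle in $(\pi/4,\pi/2)$, and let $T$ be an exponential random variable. Put
\[
\mu_t=\tfrac12\law(t\theta)+\tfrac12\law(\min\{t,T\}e),\qquad \nu_0=\tfrac12(\delta_0+\delta_{-e}).
\]
The curve $\mu$ is $1$-Lipschitz for $W_\infty$, and $W_\infty(\mu_0,\mu_t)=t$. So it is a ray.

We first show that $b_\mu(\nu_0)\le0$. Let $\varepsilon_t=\Prob(T>t-1)$. Among the points on the axis, couple those with $T>t-1$ to $0$ and the others to $-e$. Among the points $t\theta$, couple to $-e$ the fraction $\varepsilon_t$ with the smallest values of $\langle\theta,e\rangle$, and couple the rest to $0$. This is a coupling of $\mu_t$ and $\nu_0$. Since $|t\theta+e|\le t+\langle\theta,e\rangle+1/(2t)$ and $\varepsilon_t\to0$, it shows that $W_\infty(\nu_0,\mu_t)\le t+o(1)$.

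Suppose that $(\nu_s)$ is a co-ray to $\mu$. Since $W_\infty(\nu_0,\nu_1)=1$, we have $\nu_1=\frac12(\rho+\rho')$, where $\rho$ and $\rho'$ are probability measures on the closed unit discs $B$ and $B'$ centered at $0$ and $-e$. By Lemma \ref{basic},
\[
W_\infty(\nu_1,\mu_t)\le t-1+\eta_t\quad\text{with }\eta_t\to0.
\]
For a unit vector $v$, the inequality $|y-tv|\le t-1+\eta_t$ implies $\langle y,v\rangle\ge1-\eta_t$. We use this twice.

First, $te\in\supp\mu_t$ for all $t$. So by compactness some $y\in\supp\nu_1$ has $\langle y,e\rangle\ge1$. This forces $y=e$ and $e\in\supp\rho$.

Second, take the part of an optimal coupling that reaches the points $t\theta$, divide its second coordinate by $t$, and let $t\to\infty$ along a subsequence. We get a measure on pairs $(y,v)$, concentrated on $\{\langle y,v\rangle\ge1\}$, with first marginal at most $\nu_1$ and second marginal $\frac12\law\theta$. Almost everywhere $\langle v,e\rangle>0$, and then $\langle y,v\rangle\le1-\langle v,e\rangle<1$ for $y\in B'$. So $y\in B$ and $y=v$. Since the arc is disjoint from $B'$, we obtain $\law\theta\le\rho$, that is, $\rho=\law\theta$. This contradicts $e\in\supp\rho$.
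\end{proof}

\begin{proof}[Proof of Theorem \ref{B} (ii)]
We build a metric graph. Take two disjoint half-lines $\alpha,\beta$ parametrized by arc length, and attach at $c=\beta_0$ an edge $[x,c]$ of length $1$, the \emph{stem}. Let $M=\{2,4,8,\dots\}$ and $a_n=1+1/n$ for $n\ge1$.
\begin{itemize}
\item For $n\in M$, join $\beta_n$ to $\alpha_n$ by a \emph{rung} of length $a_n$.
\item For $n\notin M$, join $c$ to $\alpha_n$ by a \emph{chord} of length $n+a_n$.
\end{itemize}
The resulting space $\X$ is complete and separable. It is geodesic because two points are joined by only finitely many simple curves of bounded length. Call the union of $\alpha$, $\beta$ and the rungs the \emph{ladder}.

Let $f$ vanish on the stem, satisfy $f(\alpha_s)=f(\beta_s)=s$, and be affine on the other edges. Then $f$ is $1$-Lipschitz, so $\alpha$ and $\beta$ are rays. Considering the first point $\alpha_n$ at which a curve from $c$ meets $\alpha$, we find
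\begin{equation}\label{graph}
d(c,\alpha_t)=\min_{n\ge1}\,(n+a_n+|t-n|).
\end{equation}
For $t\ge1$, every minimizer satisfies $|n-t|\le1$. For $t=m\in M$ the minimizer is $m$, so the ladder contains a geodesic from $c$ to $\alpha_m$.

\emph{Co-rays exist in $\X$.} A ray $\gamma$ meets $c$ at most once, so it eventually stays in the ladder. There $d(c,\cdot)-f$ is bounded, so the non-decreasing function $t-f(\gamma_t)$ is bounded. Each rung crossed increases it by at least $1$. Hence $\gamma$ eventually runs along $\alpha$ or $\beta$, and it passes through $\alpha_m$ for all large $m\in M$, or through $\beta_m$ for all large $m\in M$.

Fix $y\in\X$. A geodesic from $y$ to one of these points that avoids $c$ stays in the union of the ladder and an edge containing $y$. One that meets $c$ can be replaced by a fixed geodesic from $y$ to $c$ followed by a geodesic in the ladder. All these curves lie in one locally finite subgraph. The Arzel\`a--Ascoli theorem gives a co-ray from $y$ to $\gamma$.

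\emph{Co-rays fail to exist in $P_p(\X)$.} Let $U$ be uniform on an interval $[0,u]$, with $\|U\|_p=1$, and let $\mu_t=\law\alpha_{Ut}$. This curve is $1$-Lipschitz and $W_p(\mu_0,\mu_t)=t$, so it is a ray. Suppose that geodesics $(\nu^n_s)$ ending at $\mu_{t_n}$ converge to a co-ray $(\nu_s)$ from $\delta_x$, and fix $s$. By Proposition \ref{lift}, $\nu^n_s$ is the law of a point $z_n$ between some $x_n\sim\nu^n_0$ and $\alpha_{Ut_n}$.

With probability tending to $1$, the point $x_n$ lies on the stem, $Ut_n\ge\sqrt{t_n}$, and $\dist(Ut_n,M)>1$. In that case, by \eqref{graph}, $z_n$ lies on the stem, or on a chord of index at least $\sqrt{t_n}-1$, or within distance $1$ of $\alpha_{Ut_n}$. So every point off the stem has an open neighborhood whose $\nu^n_s$-measure tends to zero. Thus $\nu_s$ is concentrated on the stem for every $s$, which is impossible for a ray.
\end{proof}

\section{Busemann functions on the Wasserstein space}

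In this section $\mu$ is a ray in $P_p(\X)$ with lifting $Z$, and $k$, $h_t$, $h$ are as in Section 3. Times $t$ are taken in $D$.

\begin{proof}[Proof of Theorem \ref{C} (i)]
Every coupling of $x\sim\nu$ with $(k,h)$ extends, by gluing, to a coupling with $Z$. Let $I$ be the infimum in \eqref{formula}. We have
\[
|k^{p-1}h(x)|\le k^p+(|h(o)|+d(o,x))^p,\qquad |h(o)|\le d(o,Z_0).
\]
So the continuous cost $k^{p-1}h(x)$ is uniformly integrable over the weakly compact set of couplings, and $I$ is attained.

Let $p=1$. For every coupling, $\E\,d(x,Z_t)-t=\E\,h_t(x)$, and this decreases to $\E\,h(x)$. Taking $(x,Z_t)$ optimal gives $W_1(\nu,\mu_t)-t\ge I$. Taking a minimizing coupling for $I$ gives $b_\mu(\nu)\le I$.

Let $p>1$, so that $d(x,Z_t)=kt+h_t(x)$. If $(x,Z_t)$ is optimal, H\"older's inequality and $\|k\|_p=1$ give
\[
W_p(\nu,\mu_t)\ge\E[k^{p-1}(kt+h_t(x))]\ge t+\E[k^{p-1}h(x)]\ge t+I.
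\]
For the reverse inequality, fix a minimizing coupling and put $K_t=d(x,Z_t)/t=k+h_t(x)/t$. The inequalities $u^{1/p}\le1+(u-1)/p$ and $a^p-b^p\le pa^{p-1}(a-b)$, for $u,a,b\ge0$, give
\[
W_p(\nu,\mu_t)-t\le t(\|K_t\|_p-1)\le\frac tp\,\E[K_t^p-k^p]\le\E[K_t^{p-1}h_t(x)].
\]
For $t\ge1$ the last integrand is dominated by $(k+d(x,Z_0))^{p-1}d(x,Z_0)$. So its expectation tends to $I$.
\end{proof}

For $p>1$ the formula describes all gradient rays.

\begin{proposition}\label{gradient}
Let $1<p<\infty$. A curve $(\nu_s)_{s\ge0}$ in $P_p(\X)$ is a gradient ray of $b_\mu$ if and only if $\nu_s=\law\zeta_s$ for a random ray $\zeta$ that can be coupled with $(k,h)$ so that:
\begin{enumerate}[(a)]
\item $\zeta$ has speed $k$, and $h(\zeta_s)=h(\zeta_0)-ks$ for all $s$;
\item $\E[k^{p-1}h(\zeta_0)]=b_\mu(\nu_0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If (a) and (b) hold, then $\nu$ is $1$-Lipschitz and $b_\mu(\nu_s)\le\E[k^{p-1}h(\zeta_s)]=b_\mu(\nu_0)-s$. Lemma \ref{basic} applies.

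Conversely, let $\zeta$ be a lifting of a gradient ray $\nu$, with speed $k'$. For $N\in\mathbb N$, couple $\zeta$ with $(k,h)$ so that $\zeta_N$ attains the minimum \eqref{formula} for $\nu_N$. Then
\[
b_\mu(\nu_0)\le\E[k^{p-1}h(\zeta_0)]\le b_\mu(\nu_N)+N\,\E[k^{p-1}k']\le b_\mu(\nu_N)+N=b_\mu(\nu_0).
\]
Equality gives (b), $k'=k$, and (a) for $s\le N$. These conditions are closed under weak convergence of the couplings. So a limit point as $N\to\infty$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C} (ii)]
Suppose that every Busemann function of $\X$ has a gradient ray from every point. Given $\nu_0$, couple $x\sim\nu_0$ with $Z$ so as to attain \eqref{formula}. Select measurably a path $\sigma$ from $x$ as follows. If $Z$ is bounded, $\sigma$ is a geodesic to $Z_\infty$. If $Z$ is unbounded, $\sigma$ is a gradient ray of $h$. In both cases $h$ calibrates $\sigma$. For $p>1$, Proposition \ref{gradient} applies to $\zeta_s=\sigma_{ks}$.

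For $p=1$, we have $\ell(\sigma)\ge\sup_td(Z_0,Z_t)-d(x,Z_0)$, so $\E\,\ell(\sigma)=\infty$. The function $m(r)=\E\min\{r,\ell(\sigma)\}$ is continuous, concave and unbounded, with $m(0)=0$. Hence it is a homeomorphism of $\R_+$. The curve $\nu_s=\law\sigma_{m^{-1}(s)}$ is $1$-Lipschitz, and
\[
b_\mu(\nu_s)\le\E\,h(\sigma_{m^{-1}(s)})=b_\mu(\nu_0)-s.
\]
So it is a gradient ray.

Conversely, let $\gamma$ be a ray of $\X$ and $\mu_t=\delta_{\gamma_t}$. By \eqref{formula}, $b_\mu(\nu)=\int b_\gamma\,d\nu$. If $(\nu_s)$ is a gradient ray from $\delta_x$, then
\[
1=\int[b_\gamma(x)-b_\gamma(y)]\,d\nu_1(y)\le\int d(x,y)\,d\nu_1(y)\le1.
\]
So some $y$ satisfies $b_\gamma(x)-b_\gamma(y)=d(x,y)\ge1$. Repeating from $y$ and joining the successive points by geodesics gives a gradient ray of $b_\gamma$ from $x$.
\end{proof}

\begin{remark}
If $\X$ is unbounded, every point of $P_1(\X)$ is the origin of a ray, even when $\X$ contains no ray. Take a random geodesic $\sigma$ from $o$ with $\E\,\ell(\sigma)=\infty$. Then $Z_t=\sigma_{m^{-1}(t)}$ is an almost surely bounded lifting of a ray. For such a ray, the construction above uses no hypothesis on $\X$.
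\end{remark}

\section{Co-rays and gradient rays}

By Lemma \ref{basic}, co-rays are always gradient rays. This section treats the converse.

\subsection{The case $p>1$}

The implication from (a) to (b) follows the scheme of \cite[Lemma 5.5]{ZLC}, with a gluing argument as in \cite[Corollary 7.32]{Villani}.

\begin{proof}[Proof of Theorem \ref{D} (i)]
Assume (a). We first show that rays of $P_p(\X)$ do not branch. Let $\nu,\nu'$ be rays that agree on $[0,\tau]$. Glue their liftings $\zeta,\zeta'$, of speeds $k,k'$, so that $\zeta_\tau=\zeta'_\tau$. For $t>\tau$,
\[
t=W_p(\nu'_0,\nu'_t)\le\|d(\zeta_0,\zeta'_t)\|_p\le\|\tau k+(t-\tau)k'\|_p\le t.
\]
Hence $k=k'$ and $d(\zeta_0,\zeta'_t)=kt$ almost surely. So following $\zeta$ up to time $\tau$ and $\zeta'$ afterwards gives a ray of speed $k$. By (a) it equals $\zeta$, and thus $\nu=\nu'$.

Now let $\nu$ be a gradient ray of $b_\mu$ and let $\tau>0$. By Theorem \ref{A} there is a co-ray from $\nu_\tau$ to $\mu$. By Lemma \ref{basic}, appending any such co-ray to $\nu|_{[0,\tau]}$ gives a ray, and this ray must be $\nu$. So $(\nu_{\tau+s})_{s\ge0}$ is the unique co-ray from $\nu_\tau$, which proves (b). Letting $\tau\to0$ in Lemma \ref{basic} (iii) shows that $\nu$ is a co-ray.

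Suppose that (a) fails. Let $\gamma^1\ne\gamma^2$ be rays that agree on $[0,2a]$, $a>0$. Put
\[
\mu_t=\tfrac12(\delta_{\gamma^1_t}+\delta_{\gamma^2_t}),\qquad
\nu_s=\tfrac12(\delta_{\gamma^1_s}+\delta_{\gamma^2_{s+a}}),\qquad
\nu'_s=\tfrac12(\delta_{\gamma^2_s}+\delta_{\gamma^1_{s+a}}).
\]
These curves are $1$-Lipschitz, and the integral of $d(\gamma^1_0,\cdot)$ grows at unit rate along each of them. So they are rays. Also $\nu=\nu'$ on $[0,a]$, but $\nu_s\neq\nu'_s$ whenever $\gamma^1_s\ne\gamma^2_s$.

For $\tau\in[0,a]$, each atom of $\nu_\tau$ is equidistant from $\gamma^1_t$ and $\gamma^2_t$. So every coupling of $\nu_\tau$ and $\mu_t$ is optimal. Send one atom along $\gamma^1$ and the other along $\gamma^2$, in either of the two ways. The speeds of the atoms in the resulting geodesics tend to $1$ as $t\to\infty$. Hence $(\nu_{\tau+s})$ and $(\nu'_{\tau+s})$ are both co-rays from $\nu_\tau$ to $\mu$. Taking $\tau=0$ and $\tau=a$ shows that (b) fails.
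\end{proof}

\subsection{The case $p=1$}

Assume the hypotheses of Theorem \ref{D} (ii). Fix a ray $\mu$ in $P_1(\X)$, with lifting $Z$ and random function $h$. Let $\mu_\infty$ be the law of $Z_\infty$ on the event that $Z$ is bounded. It is a measure of mass at most $1$.

\begin{definition}
A \emph{plan} from $\lambda\in P_1(\X)$ is a random pair $(\sigma,g)$, where $g$ has the law of $h$ and $\sigma$ is a path calibrated by $g$, such that:
\begin{itemize}
\item $\sigma_0\sim\lambda$ and $\E\,g(\sigma_0)=b_\mu(\lambda)$;
\item the law of $\sigma_\infty$ on the event $\ell(\sigma)<\infty$ is $\mu_\infty$.
\end{itemize}
\end{definition}

\begin{lemma}\label{plan}
For every $\lambda\in P_1(\X)$ there are a plan $(\sigma,g)$ from $\lambda$ and, along a subsequence of the integers $n$, random geodesics $\sigma^n\to\sigma$ almost surely, such that $(\sigma^n_0,\sigma^n_\infty)$ is an optimal coupling of $\lambda$ and $\mu_n$.
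\end{lemma}

\begin{proof}
Choose $x_n\sim\lambda$ with $(x_n,Z_n)$ optimal. Let $\xi_n=(x_n,Z_n,h)$, and let $\Phi(x,y,g)$ be the set of pairs $(\sigma,g)$ with $\sigma$ a geodesic from $x$ to $y$. Condition $(*)$ follows from stability if $Z$ is bounded, and from the co-ray property otherwise. Lemma \ref{selection} gives $(\sigma^n,g^n)\to(\sigma,g)$ almost surely, with $(\sigma^n_0,\sigma^n_\infty,g^n)$ distributed as $\xi_n$.

Since $g^n$ is $1$-Lipschitz and $\E\,h(Z_n)=-n$, for every $r\ge0$ we have
\[
\E[g^n(\sigma^n_r)+d(\sigma^n_0,\sigma^n_r)]\le\E[g^n(\sigma^n_\infty)+\ell(\sigma^n)]=W_1(\lambda,\mu_n)-n.
\]
The integrands on the left are bounded in absolute value by $|g^n(o)|+d(o,\sigma^n_0)+2r$, so they are uniformly integrable. Passing to the limit and using \eqref{formula},
\[
\E[g(\sigma_r)+d(\sigma_0,\sigma_r)]\le b_\mu(\lambda)\le\E\,g(\sigma_0).
\]
As $g(\sigma_r)+d(\sigma_0,\sigma_r)\ge g(\sigma_0)$, equality holds and $g$ calibrates $\sigma$.

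Finally, let $\varphi$ be bounded and continuous with bounded support. Then $\varphi(\sigma^n_\infty)$ tends to $\varphi(\sigma_\infty)$ if $\ell(\sigma)<\infty$, and to $0$ otherwise. Also $\E\,\varphi(\sigma^n_\infty)=\E\,\varphi(Z_n)\to\int\varphi\,d\mu_\infty$. This identifies the law of $\sigma_\infty$.
\end{proof}

The next proof uses the decomposition of a non-branching space into transport lines, familiar from the Monge problem \cite{BC}. We prove what we need about it.

\begin{proof}[Proof of Theorem \ref{D} (ii)]
Let $\nu$ be a gradient ray of $b_\mu$. Fix $\varepsilon>0$ and $N\in\mathbb N$, and put $s_i=i\varepsilon$. We shall find, for arbitrarily large $n$, measures $\lambda^n_0,\dots,\lambda^n_N,\mu_n$ lying in this order on a geodesic, with
\begin{equation}\label{goal}
W_1(\lambda^n_i,\nu_{s_i})<\varepsilon,\qquad 0\le i\le N.
\end{equation}
Started at $\lambda^n_0$, this geodesic reaches $\lambda^n_i$ at a time within $2\varepsilon$ of $s_i$. So it stays within $4\varepsilon$ of $\nu$ on $[0,N\varepsilon]$. By Lemma \ref{basic} (iii), this proves the theorem.

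\emph{Step 1. A potential.} By Kantorovich--Rubinstein duality, choose $f_n\in\mathcal L$ with $f_n(o)=0$ and $\int f_n\,d(\nu_0-\mu_n)=W_1(\nu_0,\mu_n)$. For all $\rho\in P_1(\X)$,
\[
W_1(\rho,\mu_n)\ge W_1(\nu_0,\mu_n)+\int f_n\,d(\rho-\nu_0).
\]
Take a pointwise limit point of $\{f_n\}$ and add a constant. We obtain $f\in\mathcal L$ with $\int f\,d\rho\le b_\mu(\rho)$ for all $\rho$, and with equality at $\nu_0$. Let $\mathcal C$ be the set of $\rho$ at which equality holds. Write $x\succeq y$ if $f(x)-f(y)=d(x,y)$. This is a closed partial order. We need two facts.

(F1) Let $(\sigma,g)$ be a plan from a measure in $\mathcal C$, and let $\tau$ be integrable with $0\le\tau\le\ell(\sigma)$. Then $\law\sigma_\tau\in\mathcal C$, and $f$ calibrates $\sigma$. Indeed, by \eqref{formula},
\[
b_\mu(\law\sigma_\tau)\le\E\,g(\sigma_\tau)=\E f(\sigma_0)-\E\tau\le\E f(\sigma_\tau)\le b_\mu(\law\sigma_\tau).
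\]
So equality holds, and the choice $\tau=\min\{r,\ell(\sigma)\}$ gives the calibration.

(F2) If $w\succeq y$ almost surely, $\law y\in\mathcal C$ and $\law w\in P_1(\X)$, then $\law w\in\mathcal C$. Indeed, $b_\mu(\law w)\le\E f(y)+\E\,d(w,y)=\E f(w)$.

\emph{Step 2. Transport lines.} Call $y$ \emph{inner} if $x\succ y\succ z$ for some $x,z$. For inner $y$, let $\Lambda(y)$ be the closed set of points comparable with $y$. This set is totally ordered. Indeed, if $y\succ z_1$ and $y\succ z_2$, then geodesics from $y$ to $z_1$ and to $z_2$ both prolong a fixed geodesic from $x$ to $y$. By non-branching, one contains the other. Points above $y$ are treated in the same way.

If $y'\in\Lambda(y)$ is inner, it follows that $\Lambda(y)\subset\Lambda(y')$, and by symmetry $\Lambda(y')=\Lambda(y)$. Since $\X$ is geodesic, $f$ maps $\Lambda(y)$ isometrically onto an interval. The inner points of $\Lambda(y)$ correspond to the interior of this interval.

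For $y$ not inner, put $\Lambda(y)=\{y\}$. The set of inner points is analytic. So is the set of inner $y$ for which $\Lambda(y)$ meets a given open set. Hence $y\mapsto\Lambda(y)$ is universally measurable, with values in the standard Borel space of closed subsets of $\X$ \cite[Section 12.C]{Kechris}.

\emph{Step 3. A plan through $\nu$.} Take a plan $(\tilde\sigma,g)$ from $\nu_{s_N}$. Glue to it points $V_i\sim\nu_{s_i}$ with $V_N=\tilde\sigma_0$ and $\E\,d(V_{i-1},V_i)=\varepsilon$. Then
\[
b_\mu(\nu_0)\le\E\,g(V_0)\le\E\,g(V_N)+s_N=b_\mu(\nu_{s_N})+s_N=b_\mu(\nu_0).
\]
Thus $g(V_{i-1})-g(V_i)=d(V_{i-1},V_i)$ almost surely. Join the points $V_i$ by measurably selected geodesics and continue along $\tilde\sigma$. This gives a plan $(\sigma,g)$ from $\nu_0$ whose path passes through $V_0,\dots,V_N$ in this order. By (F1), $f$ calibrates $\sigma$.

\emph{Step 4. Moving the initial measure backwards.} Let $y=\sigma_{\min\{1,\ell(\sigma)/2\}}$ and $\Lambda=\Lambda(y)$. The point $y$ is inner if $\ell(\sigma)>0$, so in all cases $\sigma$ lies in $\Lambda$. Let $\bar f=\E[f(y)\mid\Lambda]$. For $M\ge2$ put
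\[
q(\Lambda)=\bar f+\min\Bigl\{M,\ \Bigl(1-\frac1M\Bigr)\Bigl(\sup_\Lambda f-\bar f\Bigr)\Bigr\}.
\]
This is an integrable function of $\Lambda$. If $y$ is inner, then $f(y)$ lies in the interior of $f(\Lambda)$, and hence so do $\bar f$ and $q(\Lambda)$. Otherwise $q(\Lambda)=f(y)$. As $M\to\infty$, $q(\Lambda)$ increases to $\sup_\Lambda f\ge f(\sigma_0)$. By dominated convergence, we can fix $M$ so that
\begin{equation}\label{back}
\E\,(f(\sigma_0)-q(\Lambda))^+<\varepsilon.
\end{equation}

Let $w$ be the point of $\Lambda$ with $f(w)=\max\{q(\Lambda),f(y)\}$. Then $w\succeq y$, the distance $d(w,y)$ is integrable, and $\Lambda(w)=\Lambda$. By (F1) and (F2), $\lambda=\law w$ belongs to $\mathcal C$.

Apply Lemma \ref{plan} to $\lambda$. It gives a plan $(\sigma',g')$ and geodesics $\sigma^n\to\sigma'$. By (F1), $f$ calibrates $\sigma'$. The set $\Lambda'=\Lambda(\sigma'_0)$ has the law of $\Lambda$, and $f(\sigma'_0)\ge q(\Lambda')$.

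\emph{Step 5. Comparison of the two plans.} We first show that $\sigma'$ lies in $\Lambda'$ almost surely. This is clear if $\sigma'_0$ is inner, or if no point lies strictly below it. Let $A$ be the set of points with no point strictly above them. If $w\in A$, then $y$ is not inner, so $\sigma$ is constant and $\sigma_\infty=w$. Also, a path calibrated by $f$ that ends in $A$ is constant. Therefore
\[
\Prob(\sigma'_0\in A)=\Prob(w\in A)\le\mu_\infty(A)=\Prob(\sigma'_0\in A,\ \ell(\sigma')=0).
\]
So $\sigma'$ is almost surely constant when $\sigma'_0\in A$, as required.

Let $\eta=f(\sigma_0)-\ell(\sigma)$ and $\eta'=f(\sigma'_0)-\ell(\sigma')$ be the final values of $f$ on the two paths, possibly $-\infty$. We claim that $(\Lambda,\eta)$ and $(\Lambda',\eta')$ have the same law.

Let $\mathcal E$ be the event that $\sigma$ has finite length and $\sigma_\infty$ is inner. On $\mathcal E$ we have $(\Lambda,\eta)=(\Lambda(\sigma_\infty),f(\sigma_\infty))$. So the law of $(\Lambda,\eta)$ on $\mathcal E$ is determined by $\mu_\infty$. Off $\mathcal E$ we have $\eta=\inf_\Lambda f$. Indeed, either $\sigma$ has infinite length, or $\Lambda$ is a single point, or $\sigma_\infty$ is a non-inner point of $\Lambda$ below the inner point $y$. The law of $\Lambda$ off $\mathcal E$ is its full law minus its law on $\mathcal E$. Hence the law of $(\Lambda,\eta)$ is determined by $\mu_\infty$ and the law of $\Lambda$. The same computation applies to $\sigma'$, with $\sigma'_0$ in place of $y$. This proves the claim.

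\emph{Step 6. Conclusion.} Glue $(\sigma,V_0,\dots,V_N)$ to $(\sigma',(\sigma^n)_n)$ so that $(\Lambda,\eta)=(\Lambda',\eta')$. Put
\[
\tau_i=(f(\sigma'_0)-f(V_i))^+.
\]
These times are integrable and non-decreasing in $i$. They are at most $\ell(\sigma')$, because $f(V_i)\ge\eta=\eta'$. The points $\sigma'_{\tau_i}$ and $V_i$ both lie in $\Lambda$, and $f(\sigma'_{\tau_i})=\min\{f(\sigma'_0),f(V_i)\}$. Hence
\[
d(\sigma'_{\tau_i},V_i)=(f(V_i)-f(\sigma'_0))^+\le(f(\sigma_0)-q(\Lambda))^+.
\]
By \eqref{back}, $W_1(\law\sigma'_{\tau_i},\nu_{s_i})<\varepsilon$.

Let $\lambda^n_i=\law\sigma^n_{\tau_i}$. We have $\sigma^n_{\tau_i}\to\sigma'_{\tau_i}$ almost surely and $d(o,\sigma^n_{\tau_i})\le d(o,\sigma^n_0)+\tau_i$. So $\lambda^n_i\to\law\sigma'_{\tau_i}$ in $P_1(\X)$, and \eqref{goal} holds for large $n$ in our subsequence. Since $(\sigma^n_0,\sigma^n_\infty)$ is optimal, the measures $\lambda,\lambda^n_0,\dots,\lambda^n_N,\mu_n$ lie in this order on a geodesic.
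\end{proof}

\subsection{Branching spaces}

We end with two locally compact examples. In the first, gradient rays and co-rays coincide in $\X$ but not in $P_p(\X)$.

\begin{example}\label{tripod}
Let $1<p<\infty$, and let $\X$ consist of three half-lines glued at a point $c$. Let $\gamma^1,\gamma^2$ be the rays that start on the third leg, at distance $2$ from $c$, and run out along the first and second legs. Put
\[
\mu_t=\tfrac12(\delta_{\gamma^1_{t+1}}+\delta_{\gamma^2_t}),\qquad \nu_s=\tfrac12(\delta_{\gamma^1_s}+\delta_{\gamma^2_{s+1}}).
\]
As in Section 6.1, both are rays. We have $\nu_0=\mu_0$ and, for large $t$,
\[
W_p(\nu_s,\mu_t)\le\bigl(\tfrac12(t-s+1)^p+\tfrac12(t-s-1)^p\bigr)^{1/p}=t-s+o(1).
\]
So $\nu$ is a gradient ray of $b_\mu$.

Suppose that geodesics ending at $\mu_{t_n}$ converge to $\nu$, and let $\zeta^n$ be their liftings. By \eqref{speed}, the speed of $\zeta^n$ tends to $1$ in $L^p$. Compare the positions at times $0$ and $3$. For large $n$, about half of the mass starts near $\gamma^1_0$ and enters the first leg, and about half starts near $\gamma^1_1$ and enters the second.

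So the support of the optimal coupling contains pairs $(x,\gamma^1_{t_n+1})$ and $(x',\gamma^2_{t_n})$, with $x,x'$ on the third leg and $u=d(x,c)>u'=d(x',c)$. The two targets are at distances $v>v'$ from $c$. By strict convexity,
\[
(u+v)^p+(u'+v')^p>(u+v')^p+(u'+v)^p.
\]
This contradicts cyclical monotonicity. Hence $\nu$ is not a co-ray to $\mu$.
\end{example}

\begin{example}\label{ladder}
Take two half-lines $\alpha,\beta$ and identify $\alpha_s$ with $\beta_s$ for $s\le1$. For each $n\ge2$, join $\beta_n$ to $\alpha_{n+1}$ by an edge of length $1+1/n$. Then $\alpha$ is a ray and $b_\alpha(\beta_s)=-s$. So $(\delta_{\beta_s})$ is a gradient ray for the ray $(\delta_{\alpha_t})$ in $P_p(\X)$, for every $1\le p<\infty$.

Every geodesic from a point of $\alpha([0,1])$ to $\alpha_t$ stays in $\alpha$. By Proposition \ref{lift}, every co-ray from $\delta_{\alpha_0}$ to $(\delta_{\alpha_t})$ therefore consists of measures concentrated on $\alpha$. So $(\delta_{\beta_s})$ is not a co-ray. In particular, non-branching cannot be omitted from Theorem \ref{D} (ii).
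\end{example}

\end{document}
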